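# Filtering Self-Assembly by Size: Constant Cost without Cooperation, No Computable Bound with It

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-handed tile system is *size-separable* if its finished product is a constant factor larger than every unfinished assembly, so that a filter can isolate the product. Winslow showed that temperature-1 systems with a unique, mismatch-free product can be made size-separable at constant cost. We determine how far this extends among systems with a unique product. At temperature 1, mismatches do no harm: every such system can be made size-separable at scale 2 with 32 times as many tile types. At temperature 2, no computable cost suffices. For every computable function $g$, there are mismatch-free systems with $t$ tile types whose shape resists every replacement with at most $g(t)$ tile types and scale at most $g(t)$, whatever its temperature.

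## 1 Introduction

In *tile self-assembly* [Win98], a designer chooses a few kinds of square tiles with sticky sides, and copies of them join in solution to form a target structure. Real reactions do not run to completion, so the target must be purified from a mixture of unfinished pieces. Common methods, such as gel electrophoresis, sort by size. They cannot distinguish two large structures that differ by a few tiles.

The standard models assume this difficulty away. In the *two-handed assembly model* [DDF+08, CDD+13], any two assemblies may join if the bonds between them reach a threshold $\tau$, the *temperature*. Only assemblies that can grow no further count as output. Following an objection by Winfree, Winslow [Wsl14] called a system *factor-$\rho$ size-separable* if each output is at least $\rho$ times as large as each unfinished assembly. The best possible factor is 2. He proved that it can be reached, at constant cost in tile types and scale, for every temperature-1 system whose unique output has no mismatched glues.

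Winslow also made conjectures about extending this theorem. We paraphrase the three that concern a unique output.

1. Mismatches can be allowed, still at constant cost.
2. A mismatch-free temperature-2 system with $t$ tile types can be made factor-2 size-separable using $O(t)$ tile types and scale $O(t)$.
3. Some system cannot be made factor-2 size-separable at constant cost in both tile types and scale.

**Our results.** We prove the first and third conjectures and disprove the second.

At temperature 1, mismatches save at most a factor of 4 in tile types (Section 3). Winslow's theorem therefore extends to all temperature-1 systems with a unique output.

At temperature 2, we build a ring that carries many long, thin teeth (Section 4). Each tooth stops just short of a wall because its next piece does not fit. We show that a small system for this shape can always finish everything except a short stretch of one tooth. A cut-and-paste argument proves this at bounded temperature (Section 5.2). At high temperature, two large pieces might zip together along a tooth and verify its length by counting bonds. We use planarity to show that such verification cannot cover all the teeth (Section 5.3).

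| Given system, $t$ tile types | Tile types | Scale | Temperature | Factor |
|---|---|---|---|---|
| $\tau=1$, mismatch-free [Wsl14] | $8t$ | 2 | 2 | 2 |
| $\tau=1$, mismatches allowed (§3) | $32t$ | 2 | 2 | 2 |
| $\tau=2$, mismatch-free, worst case (§5) | $\le g(t)$ | $\le g(t)$ | any | at most $1+o(1)$ |

*Table 1: Resources of the replacement system and the separation factor it achieves. Here $g$ is any computable function.*

**Related work.** Cut-and-paste arguments appear in the thin-rectangle bounds of Aggarwal et al. [ACG+05] and in the window movie lemma of Meunier et al. [MPS+14]. Our splicing lemma adapts the latter to assembly trees. We rely on the work of Doty [Dot14] and Chen et al. [CDM+15] on overlapping assemblies. Doty also used cut vertices to study unique assembly at temperature 1.

Our construction combines known devices: zig-zag computation [RW00], the suppression of unseeded growth [CDD+13], and the use of geometry to forbid an attachment whose glues match [DDF+08, HPRS14]. Unbounded temperature needs separate treatment because bond counting is powerful. It yields $N\times N$ squares from $O(\log^* N)$ tile types [SWW19, Sch26].

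## 2 The Two-Handed Assembly Model

**Tiles and assemblies.** A *tile* is a unit square with a *glue* on each side. It may be translated but not rotated. Every glue except the null glue has a positive integer *strength*. A *system* is a finite set of tile types together with a temperature $\tau\ge1$.

An *assembly* is a finite nonempty placement of tiles on cells of $\mathbb Z^2$. Abutting sides with the same non-null glue form a *bond*. An assembly is *connected* if its bond graph is connected, and *mismatch-free* if abutting sides always carry the same glue, possibly null. Its *shape* is its set of cells. The shape $P^c$ results from replacing each cell of $P$ by a $c\times c$ square.

We write $B\subseteq A$ if $A$ has the tiles of $B$ in the same cells. An *occurrence* of $B$ in $A$ is a translate of $B$ contained in $A$.

**Assembly trees.** Two disjoint assemblies *attach* if the bonds between them have total strength at least $\tau$. An *assembly tree* for $B$ is a binary tree with root $B$ and single tiles as leaves, in which each internal node is the union of two children that attach. We call such a step a *merge*. An assembly is *producible* if it has an assembly tree, in which case it is connected. A producible assembly is *terminal* if no producible assembly attaches to it.

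**Unique assembly and separation.** A system *uniquely assembles* $A$ if $A$ is producible and every producible assembly occurs in $A$. Equivalently, producible assemblies have bounded size and $A$ is the only terminal one, up to translation. A system is *factor-$\rho$ size-separable* if $|A|\ge\rho|B|$ for every terminal $A$ and every producible non-terminal $B$.

**Tools.** We use three published results.

**Fact A** [Wsl14]. *If a temperature-1 system with $t$ tile types uniquely assembles a mismatch-free assembly of shape $P$, then a factor-2 size-separable temperature-2 system with at most $8t$ tile types uniquely assembles an assembly of shape $P^2$.*

**Fact B** [CDM+15]. *If a producible assembly overlaps a nonzero translate of itself and agrees with it on the overlap, then arbitrarily large assemblies are producible.* Hence, if $A$ is uniquely assembled, distinct occurrences in $A$ of a producible assembly are disjoint.

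**Fact C** (chain lemma, [DDF+14]). *If a finite connected set of cells $C$ is disjoint from $C+v$, then it is disjoint from $C+kv$ for every integer $k\ne0$.*

The following lemma is a form of Doty's union theorem [Dot14].

**Lemma 1.** *Let $X,B\subseteq A$, where $B$ meets $X$ but is not contained in it. Every assembly tree for $B$ has a node that is disjoint from $X$ and attaches to $X$.*

*Proof.* Take a minimal node that meets $X$ and is not contained in it. This node is not a leaf. By minimality, one child lies in $X$ and the other is disjoint from $X$. The second attaches to the first, and hence to $X$. ∎

## 3 Separating Temperature-1 Systems

**Theorem 1.** *If a temperature-1 system with $t$ tile types uniquely assembles an assembly $A$, then a temperature-1 system with at most $4t$ tile types uniquely assembles a mismatch-free assembly of the same shape.*

At temperature 1, every connected assembly is producible and therefore occurs in $A$. We use this to show that each repeated tile type lies in a fixed piece that hangs from a single cell.

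Let $B$ be connected. An *option* of $B$ at a cell $z\notin B$ is a tile type that would bond to $B$ if placed at $z$. A cell with an option is a *frontier cell*. A *context* of $B$ is a translate of $A$ that contains $B$. Since $A$ is terminal, every context fills every frontier cell. All paths in this section are paths in a bond graph.

**Lemma 2.** *There is a cell $r$ of $A$, the* root, *with two properties.*

*(a) If a connected $B\subseteq A$ has an option at $z$ other than $A(z)$, then every path from $B$ to $r$ passes through $z$. We say that $z$* shields *$B$.*

*(b) The tile type at $r$ occurs only once in $A$.*

*Proof.* Let $r$ be a centroid of a spanning tree of the bond graph. For every $z\neq r$, the component of $A-z$ containing $r$ has at least $|A|/2$ tiles.

(a) Let $C$ be the component of $A-z$ containing $B$. Adding the option at $z$ to $C$ gives a connected assembly. It occurs in $A$ under some translation $v$, and $v\neq0$ because the option differs from $A(z)$. By Fact B, $C$ and $C+v$ are disjoint.

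Suppose that they cover $A$. Then $z\in C+v$ and $z+v\in C$. So $C$ contains both $z-v$ and $z+v$, contrary to Fact C. Therefore $|C|<|A|/2$, and $r\notin C$.

(b) Suppose that $A(r)=A(r+v)$ with $v\ne0$. Let $M$ be the component containing $r$ of the set of cells $y$ with $A(y)=A(y+v)$. Since $M+v\neq A$, some tile at a cell $z+v\notin M+v$ bonds to $M+v$. Its type is an option of $M$ at $z$, and it differs from $A(z)$ by the choice of $M$. So $z$ shields $M$, which is impossible because $r\in M$. ∎

Call a frontier cell of $M$ *variable* if two contexts of $M$ place different tiles there.

**Lemma 3.** *A connected assembly $M$ has at most one variable cell.*

*Proof.* If $M$ contains the root tile, then it has only one context. Otherwise, place an option on every frontier cell of $M$ and take a context of the result. In it, take a path from $M$ to the root, and let $W$ be the part that starts at the last frontier cell $z_0$ on this path. Then $W$ begins with a tile bonded to $M$, ends with the root tile, and avoids $M$ and all other frontier cells.

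Suppose that $z\ne z_0$ is variable, and let $a$ be an option of $M$ at $z$. Some context has a tile $b\ne a$ at $z$. Let $X$ be the component containing $M$ after $z$ is deleted from that context. Both $a$ and $b$ are options of $X$ at $z$. Thus $z$ shields $X$ in every context of $X$.

If $W$ agrees with $X$ on all common cells, then $X\cup W$ is connected. Any context of it has a path from $X$ to the root that avoids $z$, a contradiction.

Otherwise, let $y$ be the first cell of $W$ where they disagree, and let $W'$ be the part of $W$ before $y$. Take a context of the connected assembly consisting of $X$, $W'$, and the tile $a$ at $z$. The option $W(y)$ of $M\cup W'$ differs from the tile $X(y)$ at $y$, so $y$ shields $M\cup W'$. However, a shortest path from $z$ to the root avoids $X$, because $z$ shields $X$. In particular it avoids $y$. Since $a$ bonds to $M$, we obtain a path from $M$ to the root that avoids $y$, a contradiction. ∎

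*Proof of Theorem 1.* Let $x$ be a cell whose tile type occurs more than once. Let $M(x)$ be the largest connected assembly that contains this tile and lies in every context of it. By Lemma 2(b), $r\notin M(x)$. By maximality, every bond that leaves $M(x)$ goes to a variable cell. By Lemma 3, all these bonds go to a single cell $g(x)$. Up to translation, $M(x)$ and $g(x)$ depend only on the tile type at $x$.

Run depth-first search on the bond graph from $r$, trying the four directions in a fixed order. Define the *class* of a cell to be its subtree, up to translation, together with the direction to its parent. The search enters $M(x)$ through one of the four sides of $g(x)$ and explores all of $M(x)$ before it returns. So the class of $x$ is determined by its tile type and that side. There are therefore at most $4t$ classes.

Create one tile type and one strength-1 glue for each class. The tile shows the glue of its own class toward its parent, the glue of each child's class toward that child, and null elsewhere. These tiles form a connected, mismatch-free assembly $A^*$ with the shape of $A$.

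In any connected assembly of the new tiles, each bond joins the parent side of one tile to a tile whose class has a larger subtree. Each tile has at most one parent side, so the assembly is a tree hanging from one top tile. That tile determines the types and positions of all its descendants. Hence the assembly occurs in $A^*$. ∎

Fact A now gives the first conjecture.

**Corollary 1.** *If a temperature-1 system with $t$ tile types uniquely assembles an assembly of shape $P$, then a factor-2 size-separable temperature-2 system with at most $32t$ tile types uniquely assembles an assembly of shape $P^2$.*

## 4 Assembly of a Ring with Teeth

We next define the shape used in our lower bounds. Positions are given up to an absolute additive constant, and the parameters $n\ge m$ are larger than a suitable constant.

Divide the boundary of the square $[0,8n]^2$ into 32 segments of length $n$, numbered counterclockwise from the corner $(8n,0)$. A *toothed ring* consists of the following parts.

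- **Triangles.** For $i\le31$, segment $i$ is one leg, the *spine*, of a right isosceles staircase triangle whose right angle is at the end of the segment. Triangles 1 to 30 lie outside the square, and triangle 31 lies inside. The spine of triangle 1 is the *wall*.
- **Connectors.** Consecutive triangles are joined, where their segments meet, by a *connector* of $O(1)$ cells. They do not touch otherwise. One more connector hangs from the start of triangle 1.
- **Teeth.** There are $m$ *teeth*, which are rectangles of height 3 separated by empty rows. They run east from the vertical leg $x=7n$ of triangle 31, and end with one empty column, the *gap*, before the wall. East of triangle 31, the rows of the teeth and the rows next to them contain only teeth and cells of triangle 1.

Fix a tape alphabet that includes the symbols $\mathtt a,\mathtt b,\mathtt c,\mathtt d$.

**Theorem 2.** *Suppose that an $s$-state Turing machine, started on a blank one-way tape, halts with $(\mathtt{abcd})^m$ on its tape. Then a temperature-2 system with $O(s)$ tile types uniquely assembles a mismatch-free assembly whose shape is a toothed ring with $m$ teeth.*

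*Proof.* We describe the target $A$. The system consists of the tile types that appear in it.

**Blocks.** The target is divided into *blocks*. The tiles of a block are joined in a path by strength-2 glues, each specific to one edge of one block type. All other non-null glues have strength 1 and lead from an *output* of one block to an *input* of another. A given glue always leads in the same compass direction.

One block, the *seed*, is a single tile with no inputs. Every other block has two inputs, a *token* and a *support*, drawn from disjoint sets of glues. Its *core* is the part of its path from the tile carrying one input to the tile carrying the other. Sides not mentioned below are null.

```
row 4   o o o B B B B   <-          p H H
row 3   D D o o o       ->          p H H
row 2   o B B B B       <-          H H p
row 1   D D o           ->          H H p
row 0   V U U                       a b c
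```

*Figure 1: Left, the start of a triangle, with dominoes D, bars B, single tiles o, and connector blocks U and V. Right, two levels of a tooth, with arches H and posts p. Both are drawn growing upward.*

**Triangles.** A triangle consists of rows $1,\dots,n$ above a three-cell row 0, with its spine on the left. Odd rows are laid from left to right and start with a domino. Even rows are laid from right to left and start with a bar of length 4, whose two right tiles overhang. The starting block sits on the last two tiles of the previous row. It takes its token from the last tile and its support from the second last. The rest of the row consists of single tiles, each taking a token from its predecessor and a support from below.

Supports carry tape symbols, with marks for the head and for the two outermost cells at each end. Tokens carry the machine's state and the kind of block that comes next. The token leaving a row also carries the symbol of its cell. In the usual zig-zag manner, every two rows simulate one step and add two blank cells.

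The first even row after the machine halts is the final row $n$. Its only upward outputs are those described below. The machine takes at least $4m-1$ steps, so $4m\le n/2+1$. Each triangle uses its own rotated or reflected copy of these $O(s)$ block types.

**Connectors.** A connector consists of two blocks $U$ and $V$, which are paths of bounded length running side by side. Block $U$ takes its inputs from the last two tiles of a final row. Block $V$ takes its support from the free side of the last tile and its token from $U$. The far ends of the paths form row 0 of the next triangle, with one path supplying the left cell and the other supplying the remaining two.

Bending the paths lets us orient the next triangle as required and shift it by a bounded amount. Each glue of a connector is used on only one edge of $A$. For the first connector, the seed supplies the three glues that would otherwise come from a final row.

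**Teeth.** A tooth grows in levels, each three cells wide and two cells long. The first level has a $2\times2$ *arch* over the first two cells. The path of the arch goes up, across and down, and its inputs are under its two feet, so the whole arch is its core. A vertical domino, the *post*, stands over the third cell. It takes its token from the side of the arch and its support from below.

The post outputs a token on top, and the arch outputs two supports on top. The next level is the mirror image, and the levels alternate, so four block types suffice. In the final row of triangle 31, the tiles over $\mathtt a,\mathtt b,\mathtt c$ output the token and two supports that start a tooth.

We choose the last connector so that all teeth and their neighboring rows face the wall, at an odd distance from it. Each tooth has as many levels as fit, which leaves a gap of one column.

The resulting $A$ is mismatch-free, and it is producible by adding blocks in the order described. Its only unbound non-null glues are at the tips of the teeth.

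**Uniqueness.** We use two properties.

(i) A token determines the shape of the core that accepts it and the positions of both inputs. The two inputs together determine the block type. This holds by construction.

(ii) Two blocks other than the seed, however placed, share at most one strength-1 bond. Indeed, a bond involving a connector fixes the relative position of the two blocks to be that in $A$, where they share one bond. All other blocks are rectangles, so two of them can bond along only one side. No side mixes inputs with outputs, so two bonds would require a token and a support to be output on the same side. This never happens.

A *fragment* is a subpath of a block other than the seed. Call $B\subseteq A$ *grounded* if it contains the seed and, for every other block that it meets, it contains a subpath including the core, together with the tiles that feed the two inputs. Tracing inputs backward shows that a grounded assembly containing the start of a tooth contains all cores of triangle 1, and hence the wall.

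We claim that every producible assembly is a translate of a fragment or of a grounded assembly. This holds for single tiles, so consider a merge.

- By (ii), two fragments can attach only through a strength-2 bond. Their union is a fragment.
- A grounded assembly exposes only outputs and strength-2 glues that lead away from a core. Two such glues never match, so two grounded assemblies cannot attach.
- Suppose that a fragment attaches to a grounded assembly. If it uses a strength-2 bond, it extends a block just as in $A$. Otherwise it uses both inputs and so contains its core. The token is not at the tip of a tooth, since the arch would then overlap the wall. So $A$ has a block that accepts this token, and by (i) the fragment is part of that block. In both cases the union is grounded.

Thus every producible assembly occurs in $A$. ∎

## 5 Lower Bounds at Temperature 2 and Beyond

### 5.1 Splicing Technique

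Fix a producible assembly $B$ and an assembly tree for it. A *corridor* is a horizontal rectangle of height $w$, possibly unbounded to the east, such that $B$ has no tile bordering it on the north, south or east. Number its columns $1,2,\dots$ from the west. The columns that $B$ meets form an interval, which starts at 1 if $B$ also has a tile outside the corridor.

If $B$ meets columns $i$ and $i+1$, then *window $i$* is the cut between them. The *east part* $E_i$ consists of the tiles of the corridor beyond this cut. The *west part* $W_i$ is the rest of $B$. The tiles of the corridor in columns $i$ and $i+1$ are the *border tiles*.

A merge is *crossing* if both children contain border tiles. The crossing merges form a binary tree on the border tiles. The *movie* at the window consists of this tree together with the types and relative positions of the border tiles. With $t$ tile types, there are at most
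$$\mu=\bigl(4w(t+1)\bigr)^{2w}$$
movies. The *load* of a crossing merge is the total strength of the bonds that it creates inside the east part.

**Lemma 4.** *Let windows $i$ and $j$ have the same movie, where $i<j$ or the corridor is unbounded. Suppose that corresponding crossing merges have loads $e_i$ and $e_j$ satisfying $e_j\ge\min(e_i,\tau)$. Then the union of $W_i$ with $E_j$, shifted by $i-j$ columns, is producible. It has an assembly tree whose nodes have the same nonempty intersections with $W_i$ as the nodes of the original tree.*

*Proof.* Let $S$ be the set of border tiles below a vertex of the movie's tree. At either window, the nodes whose border tiles are exactly $S$ form a chain. The chain starts at a leaf or a crossing merge, and each later step adds a node without border tiles. Such a node is connected, so it lies on one side of the window and bonds only to tiles on that side.

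Let $Q(S)$ consist of the west part of the top of the chain at window $i$ and the shifted east part of the top of the chain at window $j$. We build $Q(S)$ by induction.

If $S$ is a single tile, then both chains stay on that tile's side of the window. So $Q(S)$ is a translate of an original node.

Otherwise $S$ splits into $S_1$ and $S_2$. The assemblies $Q(S_1)$ and $Q(S_2)$ are disjoint. West of the window and across it, they share the same bonds as in the crossing merge at window $i$. East of it, they share bonds of strength $e_j\ge\min(e_i,\tau)$. Hence they attach. Now add the western nodes of the chain at $i$, followed by the shifted eastern nodes of the chain at $j$, each in their original order. Every added node finds all its original bonds, and the result is $Q(S)$.

Taking $S$ to be all the border tiles gives the desired assembly. West of the window, this process repeats exactly the original merges. ∎

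### 5.2 Bounded Temperature

Each tooth of a scaled ring $P^c$ is a corridor of height $w=3c$. The following bound holds even if the system has several terminal assemblies.

**Theorem 3.** *Let $P$ be a toothed ring with parameter $n$. Consider a temperature-$\tau$ system with $t$ tile types that has a terminal assembly, and all of whose terminal assemblies have shape $P^c$. If*
$$q=\bigl(12c(t+1)(\tau+1)\bigr)^{6c}\le n/4,$$
*then some non-terminal producible assembly has at least $(1-1/n)|P^c|$ tiles.*

*Proof.* Take an assembly tree for a terminal assembly, and choose a tooth. A movie together with its loads, capped at $\tau$, has at most $\mu(\tau+1)^{2w}=q$ possible values. So two of the windows $1,\dots,q+1$ agree. Lemma 4 removes the columns between them, which contain at least one and at most $3cq\le cn$ tiles. The result is producible and too small to be terminal. Finally, $|P^c|\ge c^2n^2$. ∎

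Thus any separation factor bounded away from 1 requires $c\log(2ct\tau)=\Omega(\log n)$. A machine with $O(s)$ states can achieve $m\ge2^{2^s}$, so Theorems 2 and 3 disprove the second conjecture.

### 5.3 Arbitrary Temperature

When $\tau$ is unrestricted, capping the loads does not help. We count bonds instead. The *profile* of a window consists of its movie and, for every crossing merge and every glue, the number of bonds of that glue that the merge creates in the east part. A profile has at most $8wt$ counts.

**Theorem 4.** *There is a computable function $F$ with the following property. Let $P$ be a toothed ring with $m\ge F(t,c)$ teeth. If a system with at most $t$ tile types, at any temperature, uniquely assembles an assembly $A$ of shape $P^c$, then it has a non-terminal producible assembly with at least $|A|-F(t,c)$ tiles.*

We first show that a long piece of a tooth must come with the wall that stops it, and that this fixes its position. We then find an assembly tree in which some tooth can be shortened.

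**Lemma 5.** *There is a computable $\ell=\ell(t,w)$ such that, in any system with at most $t$ tile types whose producible assemblies have bounded size, a producible assembly meets fewer than $\ell$ columns of any unbounded corridor of height $w$.*

*Proof.* List the windows from east to west. At the $k$th window, the east part has at most $wk$ tiles, so all counts are at most $2wk$.

By Dickson's lemma [Dic13], every infinite sequence of profiles contains two with the same movie in which the later counts dominate the earlier ones. There are finitely many choices for the $k$th profile. By König's lemma, sequences without such a pair therefore have bounded length, and exhaustive search finds the bound. Let $\ell$ exceed it by 2.

An assembly meeting $\ell$ columns then has windows $i>j$ with the same movie and with the counts at $j$ dominating those at $i$. Whatever the glue strengths, Lemma 4 produces a larger assembly that meets more columns of the same corridor. Repeating this contradicts bounded size. ∎

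Say that a cell of triangle 1 is *in line* with a tooth if it lies in a row of the tooth or in an adjacent row.

**Lemma 6.** *Let $Z\subseteq P^c$ be a connected set containing a cell of a tooth and a cell of triangle 1 in line with that tooth. If $Z+v\subseteq P^c$, then $Z$ meets $Z+v$.*

*Proof.* Assume $v\ne0$, and measure lengths in units of $c$ cells. The set $Z$ passes through the connectors at $(0,0)$ and $(8n,8n)$, and the ring extends only $n+O(1)$ beyond the square. Hence $|v|<1.5n$.

Let $\Gamma$ be a lattice path in $Z$ between the two given cells, drawn through cell centers. Let $\sigma$ be the straight segment between its ends, which is shorter than $3n$. The disk $\Delta$ of radius $2n$ about $(4n,4n)$ misses both the ring and $\sigma$. A curve from $\Delta$ through the gap to infinity can avoid the ring and cross $\sigma$ exactly once. So the closed curve $\Gamma\cup\sigma$ has winding number $\pm1$ about $\Delta$.

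One of the two lines parallel to $v$ at distance $1.5n$ from the center of $\Delta$ misses $\sigma$. Call it $\lambda$. It meets $\Delta$ in a chord of length $\sqrt7\,n>|v|$.

Consider the arcs of $\Gamma$ that lie on the side of $\lambda$ opposite to $\sigma$ and have both ends on $\lambda$. One of them, $\alpha$, has its ends on opposite sides of the chord, since otherwise the winding number would be zero. The ends of $\alpha$ and $\alpha+v$ alternate along $\lambda$, and both arcs lie in the same closed half-plane. They therefore intersect. Two lattice paths that intersect share a cell. ∎

Now fix a system and an assembly $A$ as in Theorem 4, and let $w=3c$. From here on, every assembly is positioned inside $A$ unless stated otherwise.

Let $K$ be the scaled connector between triangles 1 and 2. It has at most $\kappa=O(c^2)$ cells, and it separates the teeth from triangle 1. The *rank* of an assembly is its number of tiles in $K$. Its *depth* in a tooth is the last column of that tooth that it meets, or 0 if there is none.

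Suppose that a producible $B\subseteq A$ meets at least $\ell$ columns of a tooth. By Lemma 5, it contains a tile of triangle 1 in line with the tooth. Lemma 6 and Fact B then give:

> **(∗)** A producible $B\subseteq A$ that meets at least $\ell$ columns of a tooth has positive rank and occurs only once in $A$.

Let $p=\mu(4w\ell)^{8wt}$. This bounds the number of profiles whose counts are all less than $4w\ell$. Define thresholds
$$\theta_k=2\ell+k(p+1).$$

In an assembly tree, a node of rank $k$ *zips* a tooth if it has two disjoint descendants of positive rank that both have depth at least $\theta_k$ in that tooth. A tree is *good* if every node of rank $k\ge1$ zips at most $2(k-1)$ teeth. An assembly is *good* if it has a good tree. Single tiles are good, and so are all nodes of a good tree.

**Lemma 7.** *Let $B\subseteq A$ have rank $k\ge1$ and a good tree. Suppose that its root does not zip a certain tooth, in which $B$ has depth greater than $\theta_k+p$. Then there is a $B'\subseteq A$ such that:*

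- *$|B|-wp\le|B'|<|B|$;*
- *$B'$ agrees with $B$ except beyond column $\theta_k$ of that tooth;*
- *$B'$ has a good tree whose root zips the same teeth as before.*

*Proof.* Consider windows $\theta_k,\dots,\theta_k+p$ of the tooth. Both children of a crossing merge have depth at least $\theta_k$, so one of them has rank 0. By (∗), that child meets fewer than $\ell$ columns. It therefore lies inside the tooth and has fewer than $w\ell$ tiles, so the merge creates fewer than $4w\ell$ bonds.

Hence two windows $i<j$ have the same profile. Lemma 4 gives a producible $B'$ with the first two properties.

We must check that $B'\subseteq A$ without translation. Let $N$ be a minimal node of the original tree that has both a tile outside the tooth and depth at least $\ell$. One child has a tile outside the tooth, and so has depth less than $\ell$. The other then has depth at least $\ell$, and so lies inside the tooth. By (∗) it meets fewer than $\ell$ columns, and it is adjacent to the first child. Thus $N$ has depth less than $2\ell$, and $N\subseteq B'$. By (∗), $N$ occurs only once in $A$. Since $B'$ occurs in $A$, it must occur in its present position.

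Finally, $W_i$ contains all of $B$ outside this tooth and all its tiles in columns up to $\theta_k$. The rank of a node and the teeth that it zips therefore depend only on the intersections of the tree's nodes with $W_i$. Lemma 4 preserves these intersections. ∎

**Lemma 8.** *If the teeth have more than $\theta_\kappa+p$ columns, then $A$ is good.*

*Proof.* Let $X\subseteq A$ be good and maximal under inclusion. We claim that no good $Y\subseteq A$ disjoint from $X$ attaches to $X$.

Given such a $Y$, join good trees for $X$ and $Y$ under a new root. By maximality of $X$, the resulting tree is not good. If either assembly had rank 0, the new root would have the same rank and zip the same teeth as the other one, and the tree would be good. So both ranks $k_X$ and $k_Y$ are positive. In particular, no good assembly of rank 0 attaches to $X$ inside $A$.

Choose $Y$ with as few tiles as possible, and put $k=k_X+k_Y$. The new root zips at least $2k-1$ teeth. The roots $X$ and $Y$ together zip at most $2k-4$. The thresholds increase with rank, so there are three teeth, zipped by neither $X$ nor $Y$, in which both have depth at least $\theta_k$.

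Apply Lemma 7 repeatedly in these three teeth. Since $\theta_k>\theta_{k-1}+p$, we obtain good assemblies $X^0,Y^0\subseteq A$ of depth less than $\theta_k$ in all three. They agree with $X$ and $Y$, respectively, outside these teeth and in their first columns. Moreover, $|Y^0|<|Y|$. We make two observations.

- **$X^0\subseteq X$.** Otherwise Lemma 1 gives a good node of $X^0$ that is disjoint from $X$ and attaches to it. This node has rank 0, because $X^0$ and $X$ agree on $K$. We excluded this above.
- **$Y^0$ is disjoint from $X$.** It is not contained in $X$, because it agrees with $Y$ on $K$. If it met $X$, Lemma 1 would give a good assembly smaller than $Y$ that attaches to $X$.

In each of the three teeth, $X$ contains a path from column 1 to column $\theta_k$ that stays within these columns. Add these three paths to $X^0$ to obtain $X^*$. Define $Y^*$ likewise from $Y^0$ and three paths in $Y$. Then $X^*$ and $Y^*$ are connected and disjoint, and each has depth exactly $\theta_k$ in all three teeth.

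Let $R$ consist of the parts of the three teeth beyond column $\theta_k$, together with the stretch of the gap that joins their tips. This region is a topological disk, and neither $X^*$ nor $Y^*$ enters it. Both touch each of its three western ends. Around the boundary of $R$, we therefore find four contact points belonging alternately to $X^*$ and $Y^*$. Two disjoint connected sets outside a disk cannot touch it in this order. This contradiction proves the claim.

By the claim and Lemma 1, a good assembly that meets a maximal good assembly is contained in it. So the maximal good assemblies partition $A$, and no two of them attach. By induction, every node of any assembly tree for $A$ lies in a single part. Hence $A$ itself is a part. ∎

*Proof of Theorem 4.* Let $F(t,c)$ exceed $2\kappa$, $2(\theta_\kappa+p)$, $wp$, and the absolute constant required of $n$ and $m$. This choice is computable. The teeth have at least $n/2\ge m/2$ columns, so Lemma 8 gives a good tree for $A$.

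Its root zips fewer than $2\kappa<m$ teeth. Applying Lemma 7 to another tooth gives a producible assembly that is smaller than $A$ by at least one and at most $wp$ tiles. It is not terminal. ∎

The third conjecture follows, with any computable function in place of a constant.

**Corollary 2.** *For every computable function $g:\mathbb N\to\mathbb N_{>0}$, there are infinitely many temperature-2 systems with the following property. The system has $t$ tile types and uniquely assembles a mismatch-free assembly of some shape $P$. Every system with at most $g(t)$ tile types, at any temperature, that uniquely assembles an assembly of shape $P^c$ with $c\le g(t)$ has a non-terminal producible assembly with at least $(1-1/g(t))|P^c|$ tiles.*

*Proof.* We may assume that $g$ and $F$ are nondecreasing and unbounded. Let Theorem 2 use at most $C$ tile types per state. Put $G(s)=g(2Cs)$ and
$$m=G(s)\,F\bigl(G(s),G(s)\bigr).$$
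A machine with $s+O(1)\le2s$ states can write $s$, compute $m$, and print $(\mathtt{abcd})^m$. The resulting system has $t\le2Cs$ tile types, so $g(t)\le G(s)$. By Theorem 4, any replacement has a non-terminal assembly that lacks at most $m/G(s)\le|P^c|/g(t)$ tiles. ∎

## 6 Future Directions

One direction is to allow several terminal assemblies. Theorem 3 covers this case at bounded temperature when they share a shape, but Theorem 4 relies on a unique terminal assembly. We do not know whether it extends to systems that only produce a unique shape. We also leave open how cheaply temperature-1 systems with several outputs can be separated.

Another direction is to measure the scale against the size of the shape. At constant temperature and with few tile types, Theorem 3 requires a scale of nearly $\log|P|$. Does a polylogarithmic scale always suffice?

Finally, Lemmas 6 and 8 depend on planarity. In three dimensions, two interleaved halves may be able to verify each other by counting bonds. Does high temperature then make every system size-separable at constant cost?
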